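\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\calB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\title{A maximum principle for ellipsoids with symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

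\begin{document}
\maketitle

\begin{abstract}
Abuya, Gargava, and Zhao showed that, for infinitely many $N$, some lattice
sphere packing in $\R^N$ has density at least $cN^2\log\log N\,2^{-N}$.
We give a short, self-contained proof, with $c=1/70$.  It applies the
second-derivative test to one explicit function on the ellipsoids that avoid
a fixed cyclotomic lattice.  No stochastic calculus, random lattice, or
concentration inequality is needed, and modules of rank two suffice.
\end{abstract}

\paragraph*{Statement on AI use.}
The argument and the text were produced by an AI model, Claude.  They have not
been refereed.

\section{Introduction}

Write $\Delta_N^{\rm lat}$ for the supremum of the fraction of $\R^N$ that can
be filled by disjoint equal balls centered at the points of a lattice.

The classical lower bound for $\Delta_N^{\rm lat}$, of order $2^{-N}$, is due
to Minkowski and Hlawka~\cite{Hlawka}.  Rogers~\cite{Rogers} gained a factor of
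order $N$, and better constants were found
in~\cite{DavenportRogers,Ball,Vance}.  Venkatesh~\cite{Venkatesh} reached the
order $N\log\log N\,2^{-N}$ in infinitely many dimensions by working with
modules over cyclotomic integers.  For packings that need not come from a
lattice, Campos, Jenssen, Michelen, and Sahasrabudhe~\cite{CJMS} reached
$N\log N\,2^{-N}$.  Klartag~\cite{Klartag} then proved
$\Delta_N^{\rm lat}\ge cN^2\,2^{-N}$ for all $N$ by means of a constrained
Brownian motion of ellipsoids; see Aubrun~\cite{Aubrun} for an exposition and
Rezvyakova~\cite{Rezvyakova} for the constant.  Abuya, Gargava, and
Zhao~\cite{AGZ} showed that the gains of Venkatesh and Klartag can be had
together.  The purpose of this paper is to give a simpler proof of their
theorem.

\begin{theorem}[Abuya--Gargava--Zhao]\label{thm:main}
For some universal constant $c>0$, the inequality
\[
        \Delta_N^{\rm lat}\ge cN^2\log\log N\,2^{-N}
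\]
holds for infinitely many $N$.
\end{theorem}

We obtain $c=1/70$ in every dimension $N=2\varphi(k!)$ with $k\ge3$, where
$\varphi$ is Euler's function.  Gargava, Gr\"obner, and Simkin~\cite{GGS} have
extended the theorem to all large $N$ by adding a gluing construction to the
stochastic argument of~\cite{AGZ}.  We do not reprove that extension.

Two ideas are taken over from the earlier proofs.  The first is Klartag's.
The logarithm of the volume of an ellipsoid is a convex function of its
quadratic form, and each lattice point on the boundary forbids at most one
direction of deformation.  So volume can be gained as long as there are few
contact points.  The second is Venkatesh's, in the form used in~\cite{AGZ}.
For forms invariant under the $m$th roots of unity, an orbit of $m$ contact
points still forbids at most one direction.

We exploit these ideas without constructing a process.  Let $v(A)$ be the
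normalized volume of the ellipsoid of a form $A$, let $D$ be the number of
directions of deformation, and let $\Theta(A)$ be a convex upper bound for the
number of contact orbits.  We write down a convex function $U_t(A)$ that solves
a heat equation $\partial_tU_t=LU_t+\Theta$ with $U_0=0$, and we maximize a
small perturbation of
\[
        \log v(A)+Dt-U_t(A)
\]
over all lattice-free $A$ and all $t\in[0,T]$.  The second-derivative test
forces the maximum to occur at $t=0$.  Every value of the displayed function
is therefore a lower bound for the supremum of $\log v$.  We evaluate it at a
very small ball and a very large time, where $U_t$ becomes an average of
Riemann sums, and the theorem follows.

The maximum principle replaces the constrained Brownian motion, It\^o's
formula, and the hitting-time estimates of~\cite{Klartag,AGZ}.  Measuring
deformations relative to the current form removes the operator-norm estimates
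and the localization to a shell.  The Riemann sum replaces Haar measure on
module lattices and Siegel's mean-value formula.  Finally, using only
trace-free deformations makes two growth rates agree exactly.  This removes
the angular concentration estimate of~\cite{AGZ}, along with the need for the
module rank to grow (Remark~\ref{re:rank}).

The analytic tools are familiar ones.  The perturbation argument is the
textbook proof of the parabolic maximum principle~\cite[\S7.1]{Evans}.
Trading a constrained random walk for a potential function has a precedent in
discrepancy theory, where Levy, Ramadas, and Rothvoss~\cite{LRR} derandomized
the walk of Lovett and Meka~\cite{LM}.  That a Laplacian acts on lattice sums
through dilations alone is the computation which makes Epstein zeta functions
into eigenfunctions; see, for example,~\cite{SS}.

Below, $C$ denotes a finite constant that may change from line to line and may
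depend on the dimension.  Such constants serve only to justify limits and do
not enter the final bound.  We write $y_+=\max(y,0)$ and $\one=(1,\dots,1)$.

\section{Cyclotomic lattices}

\subsection{The lattice and a counting bound}

Fix integers $m\ge3$ and $r\ge2$, and put
\[
        s=\frac{\varphi(m)}2,\qquad n=sr,\qquad N=2n,\qquad
        \kappa=1-\frac1r,\qquad D=s(r^2-1).
\]
Let $K$ be the $m$th cyclotomic field, $\OK$ its ring of integers, and
$\sigma_1,\dots,\sigma_s$ its complex embeddings up to conjugation.  The map
$\xi\mapsto(\sigma_1(\xi),\dots,\sigma_s(\xi))$ identifies $\OK^r$ with a
full-rank lattice
\[
        \Lambda\subset V=(\C^r)^s\cong\R^N .
\]
This lattice stays fixed.  We write points of $V$ as $x=(x_1,\dots,x_s)$ with
$x_j\in\C^r$, and we use the standard Euclidean norm.

We need two arithmetic facts.  First, the $m$th roots of unity act on $\Lambda$
by $\zeta x=(\sigma_j(\zeta)x_j)_j$, and every nonzero orbit has size $m$
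because $K$ is a field.  Second,
\begin{equation}\label{eq:norm}
        \prod_{j=1}^s\|x_j\|\ge1\qquad\text{for all }0\ne x\in\Lambda.
\end{equation}
Indeed, the corresponding vector of $\OK^r$ has a coordinate $\alpha\ne0$, and
the field norm $\prod_j|\sigma_j(\alpha)|^2$ is a positive integer.

\begin{lemma}[Points in a box]\label{lem:box}
For any $R_1,\dots,R_s>0$, at most $3^N\prod_jR_j^{2r}$ nonzero points
$x\in\Lambda$ satisfy $\|x_j\|\le R_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $R=(\prod_jR_j)^{1/s}$.  We are counting nonzero lattice points in the
closed unit ball of the norm $|x|_*=\max_j\|x_j\|/R_j$.  By~\eqref{eq:norm},
distinct lattice points are at distance at least $1/R$ in this norm.  If $R<1$,
there is nothing to count.  If $R\ge1$, the open balls of radius $1/(2R)$
around the points being counted are disjoint and lie in the ball of radius
$3/2$.  Comparing volumes bounds their number by $(3R)^N$.
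\end{proof}

\subsection{Invariant quadratic forms}

As in~\cite{AGZ}, let $\calQ$ be the real vector space of tuples
$A=(A_1,\dots,A_s)$ of Hermitian $r\times r$ matrices.  Put
\[
        A_j[x_j]=x_j^*A_jx_j,\qquad A[x]=\sum_jA_j[x_j],\qquad
        \Tr A=\sum_j\Tr A_j.
\]
Since $|\sigma_j(\zeta)|=1$, we have $A[\zeta x]=A[x]$ for every $m$th root of
unity $\zeta$.  Let $\calQ^+\subset\calQ$ be the open cone of positive-definite
tuples.  For $A\in\calQ^+$, set
\[
        \calE_A=\{x\in V:A[x]<1\},\qquad
        v(A)=\frac{\vol(\calE_A)}{\covol(\Lambda)}
            =\frac{v(\Id)}{\prod_j\det A_j}.
\]
Call $A$ \emph{$\Lambda$-free} if $A\in\calQ^+$ and $A[x]\ge1$ for all
$0\ne x\in\Lambda$.  In that case $\Lambda$ packs $\frac12\calE_A$, and a
linear map turns these ellipsoids into balls.  Hence
\begin{equation}\label{eq:packing}
        v^*:=\sup\{v(A):A\text{ is $\Lambda$-free}\}
        \le2^N\Delta_N^{\rm lat}\le2^N.
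\end{equation}

Our main technical result is the following.

\begin{theorem}[Large ellipsoids in every rank]\label{thm:ellipsoid}
For all $m\ge3$ and $r\ge2$, there is a $\Lambda$-free form $A$ with
\[
        v(A)\ge\frac{mD}{13}=\frac{m\,\varphi(m)\,(r^2-1)}{26}.
\]
\end{theorem}

Since $D\ge3Nr/8$, this contains~\cite[Theorem~2.2]{AGZ}, which gives the order
$mNr$ when $m$ is large and $r=\lceil(\log\varphi(m))^4\rceil$.  We first deduce
the packing bound from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=2$ and $m=k!$ with $k\ge3$.  Then $N=2\varphi(m)$ tends to infinity
with $k$, and $D=3N/4$.  As $m$ is even, $N\le m\le k^k$, so
$\log\log N\le2\log k$.  Therefore
\[
        \frac{2m}N=\frac m{\varphi(m)}
        =\prod_{p\le k}\Bigl(1-\frac1p\Bigr)^{-1}
        \ge\sum_{i=1}^k\frac1i\ge\log k\ge\frac12\log\log N,
\]
where the product is over primes.  By~\eqref{eq:packing} and
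Theorem~\ref{thm:ellipsoid},
\[
        2^N\Delta_N^{\rm lat}\ge\frac{mD}{13}
        \ge\frac3{208}N^2\log\log N\ge\frac1{70}N^2\log\log N.\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:ellipsoid}, we deform a form $A\in\calQ^+$ in the
directions
\[
        \calT_A=\{B\in\calQ:\Tr(A_j^{-1}B_j)=0\text{ for all }j\},
        \qquad \|B\|_A^2=\sum_j\Tr\bigl((A_j^{-1}B_j)^2\bigr).
\]
The substitution $B_j=A_j^{1/2}H_jA_j^{1/2}$ identifies $\calT_A$ with the
space of tuples of trace-free Hermitian matrices $H_j$, with squared norm
$\sum_j\Tr H_j^2$.  So $\calT_A$ is a Euclidean space of dimension $D$.  For a
$C^2$ function $\psi$ on $\calQ^+$, write
\[
        \partial_B^2\psi(A)=\frac{d^2}{dh^2}\psi(A+hB)\Big|_{h=0},
        \qquad
        L\psi(A)=\sum_{B\in\calB}\partial_B^2\psi(A),
\]
where $\calB$ is an orthonormal basis of $\calT_A$.  The sum is the trace of a
quadratic form, so it does not depend on the choice of $\calB$.

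\begin{lemma}[Two identities]\label{lem:identities}
Let $A\in\calQ^+$, and let $\calB$ be an orthonormal basis of $\calT_A$.
\begin{itemize}
\item[(i)] For every $B\in\calT_A$, we have $\partial_B^2\log v(A)=\|B\|_A^2$.
\item[(ii)] For every $x\in V$, we have
$\sum_{B\in\calB}B[x]^2=\kappa\sum_jA_j[x_j]^2$.
\end{itemize}
\end{lemma}

\begin{proof}
With $H_j$ as above,
\[
        \log v(A+hB)-\log v(A)=-\sum_j\log\det(\Id+hH_j)
        =\frac{h^2}2\sum_j\Tr H_j^2+O(h^3),
\]
which gives (i).  For (ii), let $y_j=A_j^{1/2}x_j$, and let
$P_j=y_jy_j^*-\frac1r\|y_j\|^2\,\Id$ be the trace-free part of $y_jy_j^*$.
Then $B[x]=\sum_j\Tr(H_jP_j)$.  By Parseval's identity,
\[
        \sum_{B\in\calB}B[x]^2=\sum_j\Tr P_j^2
        =\Bigl(1-\frac1r\Bigr)\sum_j\|y_j\|^4
        =\kappa\sum_jA_j[x_j]^2.\qedhere
\]
\end{proof}

\section{A maximum principle for lattice-free ellipsoids}

\subsection{Counting contact orbits}

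Define
\[
        f(y)=\Bigl(1+\frac n3(1-y)\Bigr)_+^3\quad(y\ge0),
        \qquad
        \Theta(A)=\frac1m\sum_{0\ne x\in\Lambda}f(A[x])\quad(A\in\calQ^+).
\]
The function $f$ is nonnegative, convex, and $C^2$.  It satisfies $f(1)=1$ and
vanishes for $y\ge1+3/n$.

A \emph{contact point} of a $\Lambda$-free form $A$ is a point $x\in\Lambda$
with $A[x]=1$.  Following~\cite{Klartag,AGZ}, we consider the subspace
\[
        F_A=\{B\in\calT_A:B[x]=0\text{ for every contact point $x$ of $A$}\}.
\]

\begin{lemma}[Available directions]\label{lem:directions}
Let $A$ be $\Lambda$-free.  Then $\dim F_A\ge D-\Theta(A)$.  Moreover, for each
$B\in F_A$, the form $A+hB$ is $\Lambda$-free whenever $|h|$ is small enough.
\end{lemma}

\begin{proof}
An orbit of contact points imposes one linear condition on $B$ and contributes
exactly $1$ to $\Theta(A)$.  This proves the first claim.  As $\Lambda$ is
discrete, there is $\lambda>1$ such that $A[x]\ge\lambda$ for every nonzero
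$x\in\Lambda$ that is not a contact point.  For small $|h|$, the form
$A+hB-A/\lambda$ is positive definite.  Then $A+hB\in\calQ^+$, and
$(A+hB)[x]\ge1$ for all these $x$.  At contact points, $(A+hB)[x]=1$.
\end{proof}

\subsection{The potential}

For $z\in\R^s$, define the blockwise dilations
\[
        e^zA=(e^{z_1}A_1,\dots,e^{z_s}A_s),\qquad
        x^z=(e^{z_1/2}x_1,\dots,e^{z_s/2}x_s).
\]
Thus $(e^zA)[x]=A[x^z]$ and $v(e^zA)=e^{-r\sum_jz_j}v(A)$.  Let $G$ be a
standard Gaussian vector in $\R^s$.  For $t\ge0$, put
\[
        Z_t=\sqrt{2\kappa t}\,G-\kappa t\one,\qquad
        \Theta_t(A)=\E\,\Theta(e^{Z_t}A),\qquad
        U_t(A)=\int_0^t\Theta_\tau(A)\,d\tau.
\]

\begin{lemma}[Heat equation]\label{lem:heat}
The functions $\Theta_t(A)$ and $U_t(A)$ are finite, nonnegative, and continuous
on $\calQ^+\times[0,\infty)$.  For each $t\ge0$, the function $U_t$ is convex
and $C^2$ on $\calQ^+$, and
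\[
        LU_t=\Theta_t-\Theta.
\]
\end{lemma}

\begin{proof}
Let $A$ range over a compact subset of $\calQ^+$.  The function
$A\mapsto f(A[x^z])$ and its first two derivatives vanish unless
$\|x^z\|\le C$, and hence are bounded uniformly in $x$ and $z$.  Applying
Lemma~\ref{lem:box} with $R_j=Ce^{-z_j/2}$ gives
\begin{equation}\label{eq:domination}
        \Theta(e^zA)\le Ce^{-r\sum_jz_j}\qquad\text{for all }z\in\R^s,
\end{equation}
and the same bound for the first two derivatives in $A$.  When $z=Z_t$ and $t$
is bounded, the right side is at most $Ce^{C\|G\|}$, which is integrable.
Dominated convergence now gives the stated regularity, and lets us
differentiate $U_t$ twice in $A$ under the integral, the expectation, and the
sum.  Nonnegativity and convexity are inherited from $f$, since $A[x^z]$ is
linear in $A$.

For the identity, fix $A$ and $x$.  Put $a_j=A_j[x_j]$ and
\[
        g(z)=f(A[x^z])=f\Bigl(\sum_je^{z_j}a_j\Bigr).
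\]
Let $L$ act in the variable $A$, and write $\partial_j=\partial/\partial z_j$.
Lemma~\ref{lem:identities}(ii), applied to $x^z$, gives
\begin{equation}\label{eq:dilation}
        L\bigl(f(A[x^z])\bigr)
        =\kappa f''(A[x^z])\sum_je^{2z_j}a_j^2
        =\kappa\sum_j(\partial_j^2-\partial_j)g(z).
\end{equation}
The function $g$ and its first two derivatives are bounded, because they vanish
unless $e^{z_j}a_j\le1+3/n$ for all $j$.  For $t>0$, the chain rule and Gaussian
integration by parts therefore give
\[
        \frac d{dt}\E\,g(Z_t)
        =\sum_j\E\Bigl[\Bigl(\sqrt{\frac\kappa{2t}}\,G_j-\kappa\Bigr)
          \partial_jg(Z_t)\Bigr]
        =\kappa\sum_j\E\,(\partial_j^2-\partial_j)g(Z_t).
\]
Together with~\eqref{eq:dilation}, this shows that
\[
        \int_0^t\E\,L\bigl(f(A[x^{Z_\tau}])\bigr)\,d\tau
        =\E f(A[x^{Z_t}])-f(A[x]).
\]
The integrand is nonnegative.  Sum over $0\ne x\in\Lambda$ and divide by $m$.
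\end{proof}

\subsection{The volume inequality}

The next proposition does the work of the stochastic process
in~\cite{Klartag,AGZ}.

\begin{proposition}[Maximum principle]\label{prop:max}
For every $\Lambda$-free form $A$ and every $T\ge0$,
\[
        \log v^*\ge\log v(A)+DT-U_T(A).
\]
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$.  For $\Lambda$-free $A$ and $0\le t\le T$, consider the
continuous function
\[
        J(A,t)=\log v(A)+(D-\varepsilon)t-U_t(A)-\varepsilon\Tr A.
\]
We have $J(A,t)\le\log v^*+DT-\varepsilon\Tr A$, so $\Tr A$ is bounded on each
superlevel set of $J$.  Also $\prod_j\det A_j\ge v(\Id)/v^*>0$
by~\eqref{eq:packing}.  On such a set, the eigenvalues of $A$ therefore stay in
a compact subinterval of $(0,\infty)$.  Since the conditions $A[x]\ge1$ are
closed, the superlevel sets are compact, and $J$ attains its maximum.

Suppose that it does so at a point $(A,t)$ with $t>0$.  Decreasing $t$ cannot
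increase $J$, so
\begin{equation}\label{eq:time}
        \Theta_t(A)\le D-\varepsilon.
\end{equation}
Choose an orthonormal basis of $F_A$ and extend it to an orthonormal basis
$\calB$ of $\calT_A$.  If $B\in\calB$ lies in $F_A$, then $h\mapsto J(A+hB,t)$
is defined near $0$ by Lemma~\ref{lem:directions}, and it has a maximum at $0$.
As the trace is linear, the second-derivative test and
Lemma~\ref{lem:identities}(i) give
\[
        \partial_B^2U_t(A)\ge\partial_B^2\log v(A)=1.
\]
For the other $B\in\calB$, convexity gives $\partial_B^2U_t(A)\ge0$.  Summing
over $\calB$ and using Lemmas~\ref{lem:heat} and~\ref{lem:directions}, we find
\[
        \Theta_t(A)-\Theta(A)=LU_t(A)\ge\dim F_A\ge D-\Theta(A).
\]
Thus $\Theta_t(A)\ge D$, contradicting~\eqref{eq:time}.

The maximum is therefore attained at $t=0$, where $J\le\log v^*$.  Hence
$J(A,T)\le\log v^*$ for every $\Lambda$-free $A$.  Let $\varepsilon\to0$.
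\end{proof}

\section{Evaluating the potential on balls}

We will apply Proposition~\ref{prop:max} to a ball, so we need to know
$\Theta_t$ at multiples of $\Id$.

\subsection{A Riemann sum}

Let $\omega_N$ be the volume of the unit ball of $V$, and put
\[
        \gamma=\frac1{\omega_N}\int_Vf(\|x\|^2)\,dx>0,
        \qquad
        \rho(z)=\frac{m\,\Theta(e^z\Id)}{v(e^z\Id)}\quad(z\in\R^s).
\]
Using polar coordinates, integrating by parts, and then substituting $y=1+u/n$,
for which $y^n\le e^u$, we get
\begin{equation}\label{eq:gamma}
        \gamma=\int_0^\infty f(y)\,ny^{n-1}\,dy
        =-\int_0^\infty f'(y)\,y^n\,dy
        \le\int_{-\infty}^3\Bigl(1-\frac u3\Bigr)^2e^u\,du=\frac{2e^3}9.
\end{equation}

\begin{lemma}[Normalized lattice sum]\label{lem:riemann}
The function $\rho$ is bounded on $\R^s$, and $\rho(z)\to\gamma$ as
$\max_jz_j\to-\infty$.
\end{lemma}

\begin{proof}
Boundedness is~\eqref{eq:domination} with $A=\Id$.  The lattice
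$\Lambda^z=\{x^z:x\in\Lambda\}$ has covolume $\omega_N/v(e^z\Id)$, so
\[
        \rho(z)=\frac{\covol(\Lambda^z)}{\omega_N}
        \sum_{0\ne x\in\Lambda^z}f(\|x\|^2).
\]
This lattice has a fundamental parallelepiped of diameter at most
$Ce^{\max_jz_j/2}$.  So $\rho(z)$ is a Riemann sum, with mesh tending to zero,
for the integral defining $\gamma$.  The integrand is continuous and compactly
supported, and the omitted term $x=0$ tends to zero.
\end{proof}

\subsection{The growth rate}

\begin{lemma}[Exact growth rate]\label{lem:growth}
For all $a\in\R$ and $t\ge0$,
\[
        \Theta_t(e^a\Id)=\frac{v(e^a\Id)\,e^{Dt}}m\;
        \E\,\rho\bigl(Z_t+(a-2r\kappa t)\one\bigr).
\]
\end{lemma}

\begin{proof}
Put $b=r\sqrt{2\kappa t}$.  By the definitions of $\rho$ and $Z_t$,
\[
        \Theta_t(e^a\Id)=\frac{v(e^a\Id)\,e^{sr\kappa t}}m\;
        \E\Bigl[e^{-b\sum_jG_j}\rho(Z_t+a\one)\Bigr].
\]
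Completing the square shows that
$\E[e^{-b\sum_jG_j}\psi(G)]=e^{sb^2/2}\,\E\,\psi(G-b\one)$ for bounded
measurable $\psi$.  Replacing $G$ by $G-b\one$ subtracts $2r\kappa t\one$ from
$Z_t$, and the total exponent is
\[
        sr\kappa t+\frac{sb^2}2=s\kappa r(r+1)t=s(r^2-1)t=Dt.\qedhere
\]
\end{proof}

\begin{remark}\label{re:rank}
The same number $D$ is the rate at which volume is gained in
Proposition~\ref{prop:max} and the rate at which $\Theta_t$ grows in
Lemma~\ref{lem:growth}.  If we used all of $\calQ$ in place of $\calT_A$, then
$\kappa$ would become $1$, and the two rates would be $sr^2$ and $sr(r+1)$.
Their ratio $1+1/r$ is the loss described in~\cite[Remark~4.3]{AGZ}, which is
overcome there by letting $r$ grow.  Discarding one direction in each block
removes this loss for every $r\ge2$, including Venkatesh's original rank two.
\end{remark}

\section{Selecting a ball and a time}

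We now let the ball shrink as the time grows, keeping $m$ and $r$ fixed.

\begin{proof}[Proof of Theorem~\ref{thm:ellipsoid}]
Let $w=mD/\gamma$.  For $T>0$, define $a=a(T)$ by
\[
        v(e^a\Id)=we^{-DT}.
\]
Since $v(e^a\Id)=e^{-na}v(\Id)$ and $D/n=(r+1)\kappa$, we have
$a=(r+1)\kappa T+a_0$, with $a_0$ independent of $T$.  In particular, $e^a\Id$
is $\Lambda$-free for large $T$, and Proposition~\ref{prop:max} gives
\begin{equation}\label{eq:final}
        \log v^*\ge\log w-U_T(e^a\Id).
\end{equation}
By Lemma~\ref{lem:growth} with $t=T-u$,
\[
        U_T(e^a\Id)=\frac wm\int_0^Te^{-Du}\,\E\,\rho(Y_{T,u})\,du,
\]
where
\[
        Y_{T,u}=\sqrt{2\kappa(T-u)}\,G
        +\bigl(a_0+(2r+1)\kappa u-r\kappa T\bigr)\one.
\]
For fixed $u$ and $G$, every coordinate of $Y_{T,u}$ tends to $-\infty$ as
$T\to\infty$.  Lemma~\ref{lem:riemann} and dominated convergence give
\[
        \lim_{T\to\infty}U_T(e^a\Id)
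        =\frac{w\gamma}m\int_0^\infty e^{-Du}\,du=\frac{w\gamma}{mD}=1.
\]
By~\eqref{eq:final} and~\eqref{eq:gamma},
\[
        v^*\ge\frac we=\frac{mD}{e\gamma}\ge\frac9{2e^4}\,mD>\frac{mD}{13}.
\]
Since $v^*$ is the supremum of $v$ over $\Lambda$-free forms, one of these forms
satisfies $v(A)\ge mD/13$.
\end{proof}

\end{document}
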